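\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\title{On the time-of-flight search for sterile neutrinos at DUNE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Active neutrino interactions limit the search for GeV-scale sterile neutrinos in the DUNE Near Detector.
We show that the 18.8 ns bunch structure of the nominal beam can remove most of this background.
Under two explicit conditions on the propagation of its ancestors, a neutrino of energy $E$ trails its bunch by at most $130\,\mathrm{ns}\,(\mathrm{GeV}/E)^2$, whatever the meson spectrum.
Sterile neutrinos from charm decays are typically late by 8 ns.
For a Gaussian charm rapidity spectrum and a 1 ns time spread, a window between the bunches keeps at least 20--42\% of their fully visible decays at masses of 1--1.75 GeV, for mixing with any flavour.
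At 1--1.5 GeV the limit on $|U|^2$ from a time-integrated search with $10^4$--$10^5$ background events improves by a factor of 3.2--5.5 if a fraction $10^{-4}$ of the background leaks into the window.
The factor is 2.2--3.3 for a leakage of $10^{-3}$.
All results are obtained analytically.
\end{abstract}

\section{Introduction}

Neutrino masses can be explained by gauge singlet fermions $N$, known as sterile neutrinos or heavy neutral leptons.
After electroweak symmetry breaking such a particle, of mass $M_N$, enters the weak currents through the combination
\begin{equation}
\nu_\alpha=\sum_i U_{\alpha i}\nu_i+U_\alpha N,\qquad \alpha=e,\mu,\tau .
\end{equation}
For $M_N$ between the kaon and $D_s$ masses, a proton beam produces $N$ mainly in decays of charmed mesons and of their daughter tau leptons.
At small mixing the number of decays in a distant detector scales as $|U|^4$.

Krasnov \cite{Krasnov} calculated this number for the DUNE Near Detector.
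He presented contours of 3 and 300 decays and left the background for future study.
He also found that fewer than 0.1\% of sterile neutrinos arrive after the 10 $\mu$s spill, and concluded that timing is of no use without a special run.

Later work refined the signal prediction \cite{Berryman,Coloma} and simulated the background \cite{Ballett,Breitbach}.
The background turned out to be difficult to remove by kinematic cuts (see also \cite{CMU}), and moving off axis leaves the sensitivity about the same \cite{Breitbach}.
Above 500 MeV the DUNE collaboration, following \cite{Ballett}, quotes a reach of $10^{-8}$ for electron mixing and $10^{-7}$ for muon mixing \cite{DUNEBSM}.
These projections are integrated over the arrival time.
With $B$ background events their limit on $|U|^2$ therefore deteriorates as $B^{1/4}$.

The idea of looking for heavy particles between proton bunches is not new.
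It was developed for the short-baseline detectors at the 8 GeV Booster beam in \cite{BPR}, see also \cite{Snowmass}.
For DUNE, arrival time spectra of axion-like particles were shown in Appendix C of \cite{Brdar}.
The correlation between the energy and the delay of active neutrinos was simulated in \cite{Angelico,Ganguly}, and Ref.~\cite{Ganguly} remarks that timing should help neutral lepton searches.
We know of no calculation of the resulting DUNE sensitivity to sterile neutrinos.

The aim of this paper is to provide it.
We derive a kinematic endpoint for the delay of the background, and a lower bound on the late fraction of the signal that holds for all charm decay modes at once.
Together they give the factor by which timing improves a time-integrated limit.
At 1--1.5 GeV the factor exceeds one as soon as $B$ is above a few tens.

In Sec.~\ref{sec:DUNE} we derive the endpoint and define the time window.
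Section~\ref{sec:features} specifies the charm spectrum, and in Sec.~\ref{sec:algorithm} we calculate the signal efficiency.
The limits are given in Sec.~\ref{sec:results}, and their assumptions are examined in Sec.~\ref{sec:validity}.
Section~\ref{sec:conclusions} contains the conclusions.
The appendices collect the inputs and the formulae for the absolute rate.
We put $\hbar=c=1$.

\section{DUNE}
\label{sec:DUNE}

The 120 GeV protons come from the Main Injector in bunches about 0.8 ns wide (rms), separated by $T=18.83$ ns \cite{MINOS}.
The target and the horns occupy the first $z_h=27$ m of the beamline.
They are followed by a decay pipe of length $l=194$ m and radius 2 m, and by the absorber.
The Near Detector is at $L=574$ m, which is 1914.7 ns \cite{Krasnov}.

Let the primary proton enter the target at the origin at time zero.
For an event at time $t$ and position $\mathbf x$, with $|\mathbf x|=L$, we define the delay
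\begin{equation}
\Delta=t-L\ge0 .
\end{equation}
We direct the $z$ axis along $\mathbf x$.
The ancestors of a neutrino are the successive particles that lead to it from the proton.
We call a neutrino of energy $E_\nu$ \emph{regular} if it is produced before the absorber and the following two conditions hold.
\begin{itemize}
\item[(a)] Inside the decay pipe its ancestors are kaons, pions or muons, which only fly freely and decay.
\item[(b)] Upstream of the pipe its ancestors move forward, and along their trajectory
\begin{equation}
\label{eq:b}
\int dz\,\frac{m^2+p_T^2}{p_z^2}\le z_h\frac{\mu_0^2}{E_\nu^2},\qquad \mu_0=1\ \mathrm{GeV}.
\end{equation}
\end{itemize}
Condition (b) allows any number of interactions and deflections in the target and the horns.
It is a mild restriction.
A kaon with $p_z\ge E_\nu$ satisfies it even with $p_T=0.86$ GeV maintained over all 27 m.
We neglect the few-MeV deflections caused by the gas and stray fields in the pipe.

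\emph{Every regular neutrino with $E_\nu\ge2.5$ GeV obeys}
\begin{equation}
\label{eq:endpoint}
0\le\Delta\le\frac{K}{E_\nu^2},\qquad K=130\ \mathrm{ns\,GeV^2}.
\end{equation}

To show this, let $(t_0,\mathbf x_0)$ be the point where the chain of ancestors enters the pipe.
If the neutrino is produced earlier, we take its production point instead.
We write
\begin{equation}
\label{eq:split}
\Delta=\big(t_0+|\mathbf x-\mathbf x_0|-L\big)+\big(t-t_0-|\mathbf x-\mathbf x_0|\big).
\end{equation}

Consider the first bracket.
From $\sqrt{1+a}\le1+a/2$ and Eq.~\eqref{eq:b},
\begin{equation}
t_0-z_0=\int dz\left(\sqrt{1+\frac{m^2+p_T^2}{p_z^2}}-1\right)\le\frac{z_h\mu_0^2}{2E_\nu^2}.
\end{equation}
By the Cauchy--Schwarz inequality, the distance of $\mathbf x_0$ from the axis is $r_0\le\int dz\,p_T/p_z\le z_h\mu_0/E_\nu$.
Also $|\mathbf x-\mathbf x_0|\le L-z_0+r_0^2/[2(L-z_h)]$.
Adding these contributions, we get
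\begin{equation}
\label{eq:first}
t_0+|\mathbf x-\mathbf x_0|-L\le\frac{z_hL}{L-z_h}\,\frac{\mu_0^2}{2E_\nu^2}.
\end{equation}

For the second bracket, write the neutrino four-momentum as $k=E_\nu(1,\mathbf n)$.
Take any ancestor in the pipe, with mass $m$ and four-momentum $p$, and put $p^\pm=p^0\pm\mathbf p\cdot\mathbf n$.
By (a), $p-k$ is the total four-momentum of all the other decay products, so it lies in the forward light cone.
The inequalities $(p-k)^2\ge0$ and $(p-k)^+\ge0$ give
\begin{equation}
p^-\le\frac{m^2}{2E_\nu},\qquad p^+\ge2E_\nu,\qquad
\mathbf p\cdot\mathbf n=\frac{p^+-p^-}{2}\ge E_\nu-\frac{m^2}{4E_\nu}>0 .
\end{equation}
When this ancestor advances by a distance $d$ along $\mathbf n$, the quantity $t-\mathbf n\cdot\mathbf x$ grows by $d\,p^-/(\mathbf p\cdot\mathbf n)$.
Along the neutrino trajectory it is constant.
All the distances $d$ are positive, and their sum cannot exceed the longest chord of the pipe, $l'=194.05$ m.
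Using $m\le m_K$ and $\mathbf n\cdot(\mathbf x-\mathbf x_0)\le|\mathbf x-\mathbf x_0|$, we find
\begin{equation}
\label{eq:second}
t-t_0-|\mathbf x-\mathbf x_0|\le\frac{l'm_K^2}{2E_\nu^2-m_K^2/2}.
\end{equation}
For $E_\nu\ge2.5$ GeV the sum of \eqref{eq:first} and \eqref{eq:second} is at most $(28.4+48.6)\,\mathrm{m\,GeV^2}/(2E_\nu^2)<129\,\mathrm{ns\,GeV^2}/E_\nu^2$.
This proves \eqref{eq:endpoint}.

The bound \eqref{eq:second} contains no decay angle.
A parent moving at a large angle to $\mathbf n$ would take a longer path, but it cannot emit an energetic neutrino along $\mathbf n$.
The bound is thus independent of the meson spectrum and of the quality of the focusing.

The experiment measures $t_m=(\Delta+J)\bmod T$.
The jitter $J$, with zero mean and rms $\sigma$, combines the position of the proton in its bunch with the detector resolution.
For an event with visible energy $E$ and a chosen margin $\delta$ we define the window
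\begin{equation}
\label{eq:window}
\delta+\frac{K}{E^2}\le t_m\le T-\delta .
\end{equation}
It is open only if $E>\sqrt{K/T}=2.6$ GeV, where Eq.~\eqref{eq:endpoint} applies.
The visible energy does not exceed $E_\nu$, so a regular neutrino with $|J|<\delta$ has $-\delta<\Delta+J<\delta+K/E^2$.
\emph{It cannot fall in the window, whatever its flavour and however it interacts.}

An overestimate of the energy acts as an extra jitter $K(E_\nu^{-2}-E^{-2})$, which we include in $J$.
For a 10\% error at $E_\nu\ge8$ GeV it is below 0.4 ns.

We denote by $f$ the fraction of the selected background events that are irregular or have $|J|\ge\delta$.
Then at most $fB$ out of $B$ events remain in the window.
A Gaussian jitter contributes $6\times10^{-5}$ to $f$ for $\delta=4\sigma$.
Since real tails need not be Gaussian, we keep $f$ as a parameter.

\section{Experimental features}
\label{sec:features}

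Charmed mesons and tau leptons decay at the target, so the whole distance $L$ contributes to the delay of their daughters.
A sterile neutrino of rapidity $Y$ along the $z$ axis has
\begin{equation}
\label{eq:delay}
\Delta=L(\coth Y-1)=\frac{2L}{e^{2Y}-1}\ge\frac{L}{2\cosh^2Y}=\frac{LM_N^2}{2E_N^2}.
\end{equation}
At equal energy this exceeds the endpoint \eqref{eq:endpoint} by at least a factor $(M_N/M_*)^2$, where
\begin{equation}
M_*^2=2K/L=0.136\ \mathrm{GeV}^2 .
\end{equation}

Charm is produced near the centre-of-mass rapidity $y_0$, for which $e^{2y_0}=(E_p+p_p)/m_p=255.8$.
The corresponding delay is
\begin{equation}
\Delta_0=2Le^{-2y_0}=14.97\ \mathrm{ns}.
\end{equation}
This is far above the bunch width and below the bunch spacing, which is why the method suits DUNE.

We describe a parent meson of mass $m$ by its rapidity $y$ and by $\mathbf u_T=\mathbf p_T/m$.
We take the normalized distribution $g(y)h(u_T)\,dy\,d^2u_T$ with
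\begin{equation}
\label{eq:g}
g(y)=\frac{1}{\sqrt{2\pi}\,w}\exp\left(-\frac{(y-y_0)^2}{2w^2}\right).
\end{equation}
The function $h$ is arbitrary, and is needed only for the absolute rate.

We fix $w$ from the measured form $d\sigma/dx_F\propto(1-|x_F|)^n$, where $x_F=2m_T\sinh(y-y_0)/\sqrt s$ and $m_T$ is the transverse mass.
This form gives $\langle x_F^2\rangle=2/[(n+2)(n+3)]$, while Eq.~\eqref{eq:g} gives $\langle\sinh^2(y-y_0)\rangle=(e^{2w^2}-1)/2$.
Matching the two, we obtain
\begin{equation}
e^{2w^2}=1+\frac{s}{m_T^2(n+2)(n+3)} .
\end{equation}
The value $n=6.1$, measured with 250 GeV protons \cite{E769}, yields $w=0.54$--$0.56$ for $m_T=1.97$--$1.87$ GeV.
We adopt $w=0.55$.
We also show $w=0.45$ and $w=0.75$, which correspond roughly to $n=8$ and $n=3$.

\section{Algorithm}
\label{sec:algorithm}

The parent meson has no spin.
In its rest frame the sterile neutrinos are therefore isotropic for any decay chain, including $D_s\to\tau\nu$ followed by $\tau\to NX$.
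Their rapidity $\eta$ in this frame is limited by $(p_{\rm parent}-p_N)^2\ge0$, which gives
\begin{equation}
\label{eq:etamax}
\eta\le\eta_m=\ln(m_{D_s}/M_N).
\end{equation}
Any production mode is a superposition of modes with fixed $\eta$, so we first consider one value of $\eta$.

Let $u$ and $v$ be the four-velocities of the parent and of $N$.
The normalized decay distribution is
\begin{equation}
dP=\frac{1}{4\pi\sinh\eta}\,\delta_D(u\cdot v-\cosh\eta)\,\frac{d^3v}{v^0},
\end{equation}
where $\delta_D$ is the Dirac function.
For $v$ along the axis, $d^3v/v^0=\sinh^2Y\,dY\,d\Omega$ and $u\cdot v=A\cosh\xi$, with $A=\sqrt{1+u_T^2}$ and $\xi=Y-y$.
A small detector of volume $V$ and length $\Delta l$ subtends the solid angle $V/(\Delta l\,L^2)$.
For a long-lived $N$, the probability to decay in it into a channel of partial width $\Gamma$ is $\Gamma\Delta l/\sinh Y$.
We use $d^2u_T=2\pi A\,dA$ and integrate over $A$ with the Dirac function.
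For $N_N$ produced sterile neutrinos, the number of decays $S$ is then distributed as
\begin{equation}
\label{eq:dSdY}
\frac{dS}{dY}=N_N\frac{V\Gamma}{L^2}\,\frac{\coth\eta}{2}\int_{-\eta}^{\eta}\frac{d\xi}{\cosh^2\xi}\;
h\!\left(\sqrt{\frac{\cosh^2\eta}{\cosh^2\xi}-1}\right)\sinh Y\,g(Y-\xi).
\end{equation}

Thus, after the sum over all modes, $dS/dY$ is a combination of the functions $\sinh Y\,g(Y-\xi)$ with \emph{non-negative} weights and $|\xi|\le\eta_m$.
The branching ratios, form factors and transverse spectrum affect only these weights.

For $\Delta<T$ we have $e^{-2Y}<0.005$.
To this accuracy $\sinh Y=e^Y/2$ and $\Delta=2Le^{-2Y}$.
The product $e^Yg(Y-\xi)$ is a Gaussian of width $w$ centred at $y_0+w^2+\xi$.
Hence in each component $\ln\Delta$ is Gaussian, with standard deviation $2w$ and mean $\ln\bar\Delta-2\xi$, where
\begin{equation}
\bar\Delta=\Delta_0e^{-2w^2}=8.18\ \mathrm{ns}\quad\text{for }w=0.55 .
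\end{equation}

Let the decay products carry the visible energy $E=xE_N$.
Equation \eqref{eq:delay} gives $K/E^2\le\rho\Delta$, with $\rho=M_*^2/(xM_N)^2$.
Leaving the jitter aside for a moment, a decay with $\rho<1$ satisfies \eqref{eq:window} whenever
\begin{equation}
\label{eq:edges}
\Delta_1\equiv\frac{\delta}{1-\rho}\le\Delta\le\Delta_2\equiv T-\delta .
\end{equation}
We ignore the decays that land in later windows, which can only add to the signal.
For $\Delta_1<\Delta_2$ the probability of \eqref{eq:edges} in one component is
\begin{equation}
\label{eq:P}
P(\xi,x)=\Phi\!\left(\frac{\ln(\Delta_2/\bar\Delta)+2\xi}{2w}\right)-\Phi\!\left(\frac{\ln(\Delta_1/\bar\Delta)+2\xi}{2w}\right),
\end{equation}
where $\Phi$ is the standard normal distribution function.
Otherwise we put $P=0$.

This is the weight of a fixed interval under a shifted Gaussian.
It decreases monotonically on both sides of its maximum in $\xi$, so on $|\xi|\le\eta_m$ it is smallest at an end point.
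The fraction $\epsilon$ of the decays that fall in the window is a weighted average of $P$.
\emph{For every charm production mode and every flavour of mixing it therefore obeys}
\begin{equation}
\label{eq:eps}
\epsilon\ge\epsilon_{\min}(x)=\min\{P(\eta_m,x),\,P(-\eta_m,x)\}.
\end{equation}

For fully visible decays, such as $N\to\ell\pi$ and $N\to\ell\rho$, we have $x=1$.
The decay $N\to\nu\pi^0$ of a Majorana particle is isotropic \cite{Ballett}, so $x$ is uniform between $m_\pi^2/M_N^2$ and 1, up to terms of order $e^{-2Y}$.
Since $\epsilon_{\min}(x)$ is non-decreasing, a lower Riemann sum gives
\begin{equation}
\label{eq:epspi}
\epsilon(\nu\pi^0)\ge\frac1{10}\sum_{j=1}^{9}\epsilon_{\min}(j/10).
\end{equation}

We now restore the jitter.
To order $\sigma^2$ it changes $P$ by
\begin{equation}
\frac{\sigma^2}{4w}\left[\frac{q(\zeta_1)}{\delta^2}-\frac{q(\zeta_2)}{\Delta_2^2}\right],\qquad
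q(\zeta)=\Phi'(\zeta)\left(1+\frac{\zeta}{2w}\right),
\end{equation}
where $\zeta_{1,2}$ are the arguments of $\Phi$ at $\Delta_{1,2}$ in Eq.~\eqref{eq:P}.
For $w=0.55$ one has $-0.06<q<0.52$.
With $\sigma\le\delta/3$ and $\delta\le6$ ns the loss is below 0.01, and we neglect it.

Table~\ref{tab:eps} lists the bounds.
As an example, take $M_N=1.5$ GeV, $x=1$ and $\delta=4$ ns.
Then $\eta_m=0.272$, $\Delta_1=4.26$ ns and $\Delta_2=14.83$ ns.
The two end points give $\Phi(1.035)-\Phi(-0.099)=0.389$ and $\Phi(0.048)-\Phi(-1.087)=0.380$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c||c|c|c|c|c|}
\hline
Decay & $\delta$, ns & $w$ & 0.75 GeV & 1 GeV & 1.25 GeV & 1.5 GeV & 1.75 GeV\\
\hline
fully visible & 2 & 0.55 & 0.13 & 0.27 & 0.41 & 0.52 & 0.60\\
fully visible & 4 & 0.55 & 0.08 & 0.20 & 0.31 & 0.38 & 0.42\\
fully visible & 6 & 0.55 & 0.03 & 0.09 & 0.16 & 0.21 & 0.24\\
\hline
fully visible & 4 & 0.45 & 0.04 & 0.13 & 0.26 & 0.37 & 0.46\\
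fully visible & 4 & 0.75 & 0.07 & 0.14 & 0.21 & 0.26 & 0.29\\
\hline
$\nu\pi^0$ & 4 & 0.55 & 0.02 & 0.07 & 0.14 & 0.21 & 0.26\\
\hline
\end{tabular}
\caption{Lower bounds \eqref{eq:eps} and \eqref{eq:epspi} on the fraction of decays in the window, for five values of $M_N$.}
\label{tab:eps}
\end{table}

\section{Results}
\label{sec:results}

Let $s(b)$ be the expected 90\% CL upper limit on the number of signal events over a known background $b$.
We use the $CL_s$ prescription \cite{Read},
\begin{equation}
e^{-s}\sum_{j=0}^{n_b}\frac{(s+b)^j}{j!}=0.1\sum_{j=0}^{n_b}\frac{b^j}{j!},
\end{equation}
where $n_b$ is the median number of background events.
For $b=0.1$, 1, 10, $10^2$, $10^3$, $10^4$ and $10^5$ this gives $s=2.30$, 3.27, 6.63, 17.8, 53.3, 166 and 522.

Take any time-integrated selection with $S_0|U|^4$ signal events and $B$ background events.
Its limit is $|U|^2_{\rm int}=\sqrt{s(B)/S_0}$.
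We add the requirement \eqref{eq:window} and take the largest allowed background, $fB$.
The limit becomes $|U|^2_{\rm tof}=\sqrt{s(fB)/(\epsilon S_0)}$.
Our main result is the gain
\begin{equation}
\label{eq:gain}
G=\frac{|U|^2_{\rm int}}{|U|^2_{\rm tof}}=\sqrt{\epsilon\,\frac{s(B)}{s(fB)}},
\end{equation}
with $\epsilon$ bounded from below by Eqs.~\eqref{eq:eps} and \eqref{eq:epspi}.
The charm cross section, the decay widths and the detector volume cancel.

We have assumed that the selection accepts late decays with at least its average efficiency.
Otherwise $\epsilon$ must be multiplied by the ratio of the two efficiencies.
For $\delta=4$ ns the late decays have Lorentz factors between 8 and 15, which is the central part of the spectrum.
In particular, an energy threshold below $8M_N$ removes none of the fully visible ones.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
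 & $B=10^3$ & $B=10^4$ & $B=10^5$\\
\hline
$f=10^{-4}$ & 3.0 (2.2) & 4.4 (3.2) & 5.5 (4.0)\\
$f=10^{-3}$ & 2.5 (1.8) & 3.1 (2.2) & 3.3 (2.4)\\
$f=10^{-2}$ & 1.7 (1.3) & 1.9 (1.4) & 1.9 (1.4)\\
\hline
\end{tabular}
\caption{The gain $G$ for $\epsilon=0.38$ and, in brackets, for $\epsilon=0.20$.
At $\delta=4$ ns these are the bounds for fully visible decays at 1.5 GeV and 1 GeV.
The bracketed values also apply to $N\to\nu\pi^0$ at 1.5 GeV.}
\label{tab:gain}
\end{table}

The gain is shown in Tab.~\ref{tab:gain}.
For $f\le10^{-2}$ it exceeds one already at $B=10$ if $\epsilon=0.38$, and at $B=40$ if $\epsilon=0.20$.
A background-dominated limit scales as the inverse fourth root of the exposure, so $G=3$ is worth 81 times more protons on target.
The events outside the window can still be analysed as a separate sample, so no information is lost.

To see the scale of $B$, consider coherent pion production, which has the same topology as $N\to\mu\pi$ and $N\to\nu\pi^0$.
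It gives about $8\times10^3$ charged current and $5\times10^3$ neutral current events per ton of argon and per $1.1\times10^{21}$ protons \cite{NDCDR}.
In 68 t of liquid argon and ten years this is $(3$--$5)\times10^6$ events per channel.
A selection that passes 0.3\% of them, and nothing else, already has $B\gtrsim10^4$.

Equation \eqref{eq:gain} also says which decay-number contour, of the kind calculated in \cite{Krasnov}, is the actual limit.
For a fully efficient selection it is the contour of $s(fB)/\epsilon$ decays in the chosen channel.
At $M_N=1.5$ GeV, $B=10^4$ and $f=10^{-4}$ this is 8.6 decays instead of 166.
The limit is then within a factor 1.9 of the background-free one, instead of a factor 8.5.

Table~\ref{tab:abs} gives absolute limits for a Majorana sterile neutrino mixed with the muon neutrino.
We include only $D_s\to\mu N$ and $N\to\mu\pi$, using the formulae of Appendix~\ref{app:formulae}.
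As a benchmark we take the liquid argon detector, a selection efficiency of 30\% (the minimum aimed at in \cite{Ballett}) and $B=10^4$.
Without timing this gives limits at the $10^{-7}$ level quoted in \cite{DUNEBSM}, although the two calculations differ in their inputs.
With timing the reach at 1.5 GeV is $(2.6$--$3.8)\times10^{-8}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
$M_N$, GeV & 1 & 1.25 & 1.5 & 1.75\\
\hline
no timing & 29 & 15 & 12 & 15\\
timing, $f=10^{-3}$ & 13 & 5.5 & 3.8 & 4.7\\
timing, $f=10^{-4}$ & 9.2 & 3.9 & 2.6 & 3.3\\
no background & 3.4 & 1.8 & 1.4 & 1.8\\
\hline
\end{tabular}
\caption{Expected 90\% CL limits on $|U_\mu|^2$ in units of $10^{-8}$ for the benchmark described in the text, with $\delta=4$ ns.}
\label{tab:abs}
\end{table}

Timing also measures the mass in the decays $N\to\nu X$, which are the main visible channels for tau mixing.
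The same idea has been used for colliders \cite{Flowers}.
The delay fixes $Y$ and the vertex fixes the direction, so the four-velocity $v$ is known.
With $E^*=v\cdot p_X$, two-body kinematics gives
\begin{equation}
M_N=E^*+\sqrt{E^{*2}-m_X^2},\qquad \frac{\partial\ln M_N}{\partial Y}=-\cos\theta^*,
\end{equation}
where $\theta^*$ is the emission angle of $X$ in the rest frame of $N$.
The jitter therefore contributes at most $\sigma/(2\Delta)$ to the relative mass resolution, or 13\% for $\Delta\ge4\sigma$.
The decays with $\Delta<T$ form a mass peak.
We have not used this peak to reduce the background.

\section{The validity of the results}
\label{sec:validity}

Equation \eqref{eq:endpoint} follows from conditions (a) and (b) alone.
Equation \eqref{eq:eps} relies on the rapidity spectrum \eqref{eq:g}.
The quantities $\sigma$, $f$ and $B$ are inputs.
We have performed no simulation and have not repeated the selections of \cite{Ballett,Breitbach}, so Tab.~\ref{tab:gain} must be read at the value of $B$ appropriate to each of them.

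Our reference value $\sigma=1$ ns requires a detector resolution of 0.6 ns with the present bunches.
This is better than liquid argon detectors have achieved so far, but the method does not depend on reaching it.
MicroBooNE has demonstrated 1.7 ns \cite{uB}, which would give $\sigma=1.9$ ns.
With $\delta=6$ ns a Gaussian jitter then gives $f=1.6\times10^{-3}$, and $\epsilon\ge0.21$ at 1.5 GeV.
For $B=10^4$ we have $s(fB)\approx8$ and $G\approx2.1$.
In the other direction, bunch rotation can shorten the bunches to 0.35 ns \cite{Ganguly}, which with a fast detector would allow $\delta=2$ ns.
Rebunching at 531 MHz \cite{Angelico}, on the contrary, would close the window.

The fraction $f$ includes out-of-bunch protons, wrongly timed events, and neutrinos from interactions in the pipe walls and the absorber.
We do not calculate it.
It can be measured with ordinary charged current events of the same energy, which come from the same flux and greatly outnumber the signal candidates.
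The window can also be made safer at a small cost.
A nucleon of momentum $E_\nu$ that crosses the whole pipe is delayed by $290\,\mathrm{ns\,GeV^2}/E_\nu^2$.
Raising $K$ to 400 ns\,GeV$^2$ covers this delay together with \eqref{eq:first}.
At $\delta=4$ ns it lowers the efficiency bound only from 0.38 to 0.34 at 1.5 GeV, although it halves it at 1 GeV.
Backgrounds unrelated to the beam are not covered by $f$.
We neglect them, and they can be measured between the spills.

We have ignored decays of $N$ before the detector.
The late particles that we count have $\sinh Y\ge7.5$, so their survival probability is at least $\exp(-L\Gamma_N/7.5)$, where $\Gamma_N$ is the total width.
The limit $|U|^2_{\rm tof}$ thus increases by a factor of at most $\exp(L\Gamma_N/15)$, and $|U|^2_{\rm int}$ can only increase.
In our mass range $\Gamma_N<10\,G_F^2M_N^5|U|^2/(96\pi^3)$ \cite{Bondarenko}.
The correction to the timed limits in Tab.~\ref{tab:abs} is therefore at most about 7\%.
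For tau mixing, where the limits are weaker, this factor should be kept.

Finally, timing does not increase the number of decays.
It brings the sensitivity closer to the background-free projections such as \cite{Coloma}, and cannot surpass them at equal volume and efficiency.
It gives nothing in a channel that is already free of background, as some may be in a gaseous argon detector.
Our bounds become weak below 0.75 GeV, and they do not cover sterile neutrinos from kaon decays.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the nominal DUNE beam allows a time-of-flight search for sterile neutrinos with masses of 1--1.75 GeV.
Regular beam neutrinos obey the endpoint $\Delta\le130\,\mathrm{ns}\,(\mathrm{GeV}/E_\nu)^2$.
For a 1 ns time spread, at least 20--42\% of the fully visible decays occur in a window that these neutrinos reach only through timing errors.
For a search with $10^4$--$10^5$ background events and a leakage of $10^{-4}$--$10^{-3}$, the limit on the mixing improves by a factor of 2.2--5.5 at 1--1.5 GeV.
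The same measurement gives the sterile neutrino mass in two-body decays with a missing neutrino.
These gains make a case for sub-nanosecond event timing in the Near Detector, synchronized with the proton bunches.

\appendix
\section{Parameters}
\label{app:parameters}

We use $m_K=0.4976$ GeV (the heavier kaon), $m_{D_s}=1.968$ GeV, $m_\pi=0.1396$ GeV, $m_\mu=0.1057$ GeV, $G_F=1.166\times10^{-5}$ GeV$^{-2}$, $f_\pi=0.1302$ GeV, $|V_{ud}|=0.974$ and $Br(D_s\to\mu\nu)=5.4\times10^{-3}$ \cite{PDG}.
For the 120 GeV beam, $s=226.9$ GeV$^2$ and $\sinh y_0=7.97$.

Following \cite{Krasnov}, we take $1.1\times10^{22}$ protons on target, a charm yield of $10^{-4}$ per proton and a $D_s$ fraction of 0.088.
This gives $N_{D_s}=9.7\times10^{16}$.
The charm yield is uncertain, and the limits in Tab.~\ref{tab:abs} scale as its inverse square root.
The fiducial mass of 68 t \cite{Breitbach} corresponds to $V=49$ m$^3$.
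The transverse spectrum is $\exp(-b_Tp_T^2)$ with $b_T=1.08$ GeV$^{-2}$ \cite{E769}.
Thus $h=(\kappa/\pi)e^{-\kappa u_T^2}$ with $\kappa=b_Tm_{D_s}^2=4.18$.

\section{Formulae}
\label{app:formulae}

The production and decay rates are standard \cite{Bondarenko}.
Let $\lambda(a,b)=(1-a-b)^2-4ab$, $r_i=m_i^2/m_{D_s}^2$ and $a_i=m_i^2/M_N^2$.
Then
\begin{align}
Br(D_s\to\mu N)&=|U_\mu|^2Br(D_s\to\mu\nu)\,\frac{r_N+r_\mu-(r_N-r_\mu)^2}{r_\mu(1-r_\mu)^2}\sqrt{\lambda(r_N,r_\mu)},\\
\Gamma(N\to\mu^\pm\pi^\mp)&=|U_\mu|^2\frac{G_F^2f_\pi^2|V_{ud}|^2M_N^3}{8\pi}\left[(1-a_\mu)^2-a_\pi(1+a_\mu)\right]\sqrt{\lambda(a_\mu,a_\pi)},
\end{align}
where the width is summed over both charges.
The rest-frame rapidity is given by $\cosh\eta=(m_{D_s}^2+M_N^2-m_\mu^2)/(2m_{D_s}M_N)$.

We integrate Eq.~\eqref{eq:dSdY} over $Y$ using $\int dY\sinh Y\,g(Y-\xi)=e^{w^2/2}\sinh(y_0+\xi)$.
The region $Y<0$ is negligible.
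The part odd in $\xi$ drops out, and the substitution $\tanh\xi=\chi\tanh\eta$ gives
\begin{equation}
S=N_{D_s}Br(D_s\to\mu N)\frac{V\Gamma}{L^2}\,W,\qquad
W=\frac{\kappa}{\pi}\,e^{w^2/2}\sinh y_0\int_0^1d\chi\,\frac{e^{-\kappa(1-\chi^2)\sinh^2\eta}}{\sqrt{1-\chi^2\tanh^2\eta}} .
\end{equation}
Table~\ref{tab:rate} lists the factors, with the integral evaluated by Simpson's rule.
The limits in Tab.~\ref{tab:abs} follow with $S_0=0.3\,S/|U_\mu|^4$.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$M_N$, GeV & $\sinh^2\eta$ & $Br/|U_\mu|^2$ & $\Gamma/|U_\mu|^2$, m$^{-1}$ & $W$ & $S/|U_\mu|^4$\\
\hline
1 & 0.526 & 0.272 & 410 & 4.0 & $6.5\times10^{15}$\\
1.25 & 0.216 & 0.273 & 822 & 7.3 & $2.4\times10^{16}$\\
1.5 & 0.072 & 0.192 & 1440 & 10.3 & $4.1\times10^{16}$\\
1.75 & 0.011 & 0.060 & 2310 & 12.0 & $2.4\times10^{16}$\\
\hline
\end{tabular}
\caption{Factors entering the number of $N\to\mu\pi$ decays.}
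\label{tab:rate}
\end{table}

\end{document}
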